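\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Special constrained Willmore surfaces]{Special constrained Willmore surfaces under arbitrary B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effect of every B\"acklund transformation on the polynomial conserved quantities of a constrained Willmore surface, in any codimension. The least type changes by at most $2$, and this bound is sharp. Conversely, the repeated zeros of the Gram polynomials of its conserved quantities decide whether a surface is an iterated transform of one of a given type and, in codimension $1$, of one of constant mean curvature. We show that every type occurs in every codimension, with prescribed Gram polynomial, and we characterise type $1$ with no condition on the top term.
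\end{abstract}

\maketitle

\section{Introduction}

A surface in the conformal sphere is constrained Willmore when its Willmore energy is stationary under infinitesimally conformal variations \cite{BPP}. Such a surface carries a family $\D^\lambda$, $\lambda\in\C^\times$, of flat metric connections \cite{BC,SD}. Rotating $\lambda$ gives a spectral deformation. Gauging the family by a rational loop, built from a point $\alpha$ and a $\D^\alpha$-parallel null line bundle $L$, gives the B\"acklund transformations of Burstall and Quintino \cite{BQ}.

Following an idea of Burstall and Calderbank, developed for isothermic surfaces in \cite{BS}, Quintino and Santos \cite{QS} call the surface \emph{special of type $d$} if it has a \emph{polynomial conserved quantity}: a suitably symmetric family $p(\lambda)$ of $\D^\lambda$-parallel sections which is a Laurent polynomial of degree at most $d$. They prove that type $1$ \emph{with parallel top term} means parallel mean curvature vector, and that the type survives a B\"acklund transformation \emph{whose parameters satisfy an orthogonality condition}. Here we remove both restrictions and prove a converse to the transformation theorem.

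For arbitrary parameters, we describe all conserved quantities of a transform in terms of those of the original surface (Theorem \ref{thm:law}). It follows that special surfaces are always taken to special surfaces, and that the least type changes by at most $2$. The converse is governed by the \emph{Gram polynomial} $(p(\lambda),p(\lambda))$, which has constant coefficients. For every $m\geq0$, a surface is an iterated transform of one of type $m$ exactly when it has a conserved quantity whose type exceeds $m$ only on account of repeated zeros of the Gram polynomial off the unit circle (Theorem \ref{thm:converse}). In $S^3$, this identifies the iterated transforms of the surfaces of constant mean curvature.

We also find which polynomials of degree $2d$ are the Gram polynomial of a quantity of type $d$ that generates all the others (Theorem \ref{thm:exist}). As a result, in every codimension the bound $2$ is attained and the hierarchy is strict, even modulo B\"acklund transformations.

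As for type $1$, it holds exactly when the mean curvature vector is the real part of a holomorphic normal field $h$ with $(h,h)$ constant (Theorem \ref{thm:one}). Real $h$ is the case treated in \cite{QS}. Null $h$ in codimension $2$ gives the surfaces with holomorphic mean curvature vector of \cite[\S14]{BC} and \cite{Q}. The larger class cannot be avoided: in Section \ref{sec:top} we show that a B\"acklund transformation which preserves type $1$ may destroy the parallelism of the top term. This corrects a statement in \cite{QS}.

The ideas of raising the type by clearing a pole, and of lowering it at a repeated zero, come from the treatment of Darboux transforms by Burstall and Santos \cite{BS}. Our existence proof adapts the method of Dorfmeister, Pedit and Wu \cite{DPW}.

As in \cite{QS}, all results are local: the domain $\Sigma$ is a disc, which we shrink when necessary. Constrained Willmore surfaces solve an analytic elliptic system, and we take them to be real analytic. A conserved quantity on a smaller disc then extends to $\Sigma$ by parallel transport, so shrinking creates no new ones.

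\section{Constrained Willmore surfaces and their flat connections}

\subsection{The light-cone model}

We view $S^n$, $n\geq3$, as the projectivised light-cone of $\R^{n+1,1}$ and set $(u\wedge v)w=(u,w)v-(v,w)u$. Bundles are complexified, the metric is extended bilinearly, and gauge transformations act by $g\cdot\nabla=g\circ\nabla\circ g^{-1}$.

Let $z$ be a holomorphic coordinate on $\Sigma$. A conformal immersion is a real null line bundle $\Lambda=\langle\sigma\rangle$, with associated bundles
\[
\Lambda^{1,0}=\langle\sigma,\sigma_z\rangle,\quad \Lambda^{0,1}=\langle\sigma,\sigma_{\bar z}\rangle,\quad \Lambda^{(1)}=\Lambda^{1,0}+\Lambda^{0,1},\quad S=\Lambda^{(1)}\oplus\langle\sigma_{z\bar z}\rangle .
\]
The central sphere congruence $S$ has signature $(3,1)$. Let $\rho$ be $1$ on $S$ and $-1$ on $S^\perp$. Write $\D=\cD+\cN$, where $\cD$ preserves $S$ and $S^\perp$ and $\cN$ exchanges them. Then
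\begin{equation}\label{eq:basic}
\cN_z\in\Gamma(\Lambda^{0,1}\wedge S^\perp),\qquad \cD_{\bar z}\Gamma\Lambda^{0,1}\subset\Gamma\Lambda^{0,1},\qquad \D^{\cD}\cN=0 .
\end{equation}
The skew form $(\cD_z\,\cdot\,,\cdot)$ on $\Lambda^{0,1}$ is non-degenerate because $(\sigma_z,\sigma_{\bar z})\neq0$. Hence
\begin{equation}\label{eq:imm}
u,\ \cD_zu\in\Gamma\Lambda^{0,1}\quad\Longrightarrow\quad u=0 .
\end{equation}

A non-zero $v\in\R^{n+1,1}$ defines the space-form $S_v$ of null vectors $x$ with $(x,v)=-1$. Where $(\sigma,v)\neq0$, let $f$ be the lift of $\Lambda$ to $S_v$ and $\mathbf H$ its mean curvature vector. Write $v=v^T+v^\perp$ according to $S\oplus S^\perp$. We identify the normal bundle of $f$ with $S^\perp$ by $\xi\mapsto\xi+(\mathbf H,\xi)f$. This respects metrics and connections and gives $\mathbf H=-v^\perp$; see \cite[\S3.3]{QS}.

\subsection{The associated family}

For real $q\in\Omega^1(\Lambda\wedge\Lambda^{(1)})$, the pair $(\Lambda,q)$ is a constrained Willmore surface if and only if
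\[
\D^\lambda=\cD+\lambda\cN^{1,0}+\lambda^{-1}\cN^{0,1}+(\lambda^2-1)q^{1,0}+(\lambda^{-2}-1)q^{0,1}
\]
is flat for all $\lambda\in\C^\times$, and then $q_z\in\Gamma(\wedge^2\Lambda^{0,1})$; see \cite{BC} and \cite[\S1]{BQ}. The family is \emph{twisted}, $\rho\cdot\D^\lambda=\D^{-\lambda}$, and \emph{real}, $\overline{\D^\lambda}=\D^{\lambda^*}$, where $\lambda^*=1/\bar\lambda$.

We need to recognise such families, and do so by a variant of the arguments of \cite[\S2]{BQ}. Let $S$ be any bundle of real $(3,1)$-planes, with reflection $\rho$, and let $W\subset S$ be a bundle of totally null $2$-planes. Call a twisted family of metric connections \emph{adapted to $W$} if, near $\lambda=\infty$, it is meromorphic and
\[
\nabla^\lambda_{\bar z}=\nabla_{\bar z}+O(\lambda^{-1}),\qquad \nabla^\lambda_z=\lambda^2A_2+\lambda A_1+\nabla_z+O(\lambda^{-1}),
\]
where $A_2\in\wedge^2W$, $A_1\in W\wedge S^\perp$, $\nabla_{\bar z}$ preserves $W$, and the skew form $(\nabla_z\,\cdot\,,\cdot)$ on $W$ is nowhere zero. Thus $\D^\lambda$ is adapted to $\Lambda^{0,1}$.

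\begin{lemma}\label{lem:rec}
Let $\nabla^\lambda$ be adapted to $W$.
\begin{enumerate}
\item Let $g(\lambda)$ be an orthogonal gauge transformation, holomorphic near $\infty$, with $\hat\rho g(\lambda)=g(-\lambda)\rho$, where $\hat\rho$ is the reflection across another bundle of $(3,1)$-planes. Then $g\cdot\nabla^\lambda$ is adapted to $g(\infty)W$.
\item If $\nabla^\lambda$ is holomorphic on $\C^\times$, flat and real, and $\nabla^1=\D$, then it is the associated family of a constrained Willmore surface with $\Lambda^{0,1}=W$, central sphere congruence $S$ and $q_z=A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $g$ is independent of $\lambda$. So let $g=\exp(\lambda^{-1}b_1+\lambda^{-2}b_2+\cdots)$, where $b_1\in S\wedge S^\perp$ and $b_2$ preserves $S$. Then $A_2$ and $\nabla_{\bar z}$ are unchanged, and $A_1$ changes by $[b_1,A_2]\in W\wedge S^\perp$. The operator $\nabla_z$ changes by
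\[
[b_1,A_1]+[b_2,A_2]+\tfrac12[b_1,[b_1,A_2]]\in W\wedge S+\wedge^2S^\perp,
\]
which does not affect the skew form on $W$.

(2) By reality, $\nabla^\lambda=\nabla+(\lambda A_1+\lambda^2A_2)\D z+(\lambda^{-1}\bar A_1+\lambda^{-2}\bar A_2)\D\bar z$. Putting $\lambda=1$ gives $\cN_z=A_1$ and $\cD=\nabla+q$, where $q=A_2\D z+\bar A_2\D\bar z$. In signature $(3,1)$, the intersection $\Lambda=W\cap\overline W$ is a real null line bundle $\langle\sigma\rangle$. Both $q$ and $\cN$ annihilate it, so $\D\sigma=\nabla\sigma$. Thus $\sigma_{\bar z}\in W$ and $\sigma_z\in\overline W$, while $\sigma_z\notin W$ by the condition on the skew form. So $\Lambda$ is a conformal immersion with $\Lambda^{0,1}=W$. Finally, $\cN_z\sigma_{\bar z}=0$ gives $\sigma_{z\bar z}\in S$.
\end{proof}

\subsection{B\"acklund transformations}

Let $\alpha\in\C^\times\setminus S^1$ and let $L$ be a null line bundle. Choose a null line bundle $L'$ nowhere orthogonal to $L$. Let $\gamma_L(\lambda)$ be $\lambda-\alpha$ on $L$, $(\lambda-\alpha)^{-1}$ on $L'$ and $1$ on $(L\oplus L')^\perp$. An orthogonal family $r(\lambda)$ has a \emph{pole of direction $L$} at $\alpha$ if $r\gamma_L^{-1}$ is holomorphic there. We use two facts.
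\begin{enumerate}
\item[(a)] If $\xi$ is orthogonal and holomorphic at $\alpha$, with $\xi(\alpha)L_2=L_1$, then $\gamma_{L_1}\xi\gamma_{L_2}^{-1}$ is holomorphic at $\alpha$ (\cite{Bur}, \cite[Lemma 4.4]{QS}). In particular, the choice of $L'$ is immaterial.
\item[(b)] $\gamma_L\cdot\D^\lambda$ is holomorphic at $\alpha$ if and only if $L$ is $\D^\alpha$-parallel. Indeed, the only components of $\D^\lambda$ that get divided by $\lambda-\alpha$ are the one from $L$ to $(L\oplus L')^\perp$ and its adjoint.
\end{enumerate}

\begin{definition}\label{def:BT}
Let $L$ be a $\D^\alpha$-parallel null line bundle. A constrained Willmore surface $(\hat\Lambda,\hat q)$ is the \emph{B\"acklund transform of $(\Lambda,q)$ of parameters $\alpha,L$} if $\hat\D^\lambda=r(\lambda)\cdot\D^\lambda$ for a rational family $r$ of orthogonal gauge transformations with the following properties: it is holomorphic on $\mathbb P^1\setminus\{\pm\alpha,\pm\alpha^*\}$, it has a pole of direction $L$ at $\alpha$, and
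\begin{equation}\label{eq:r}
r(1)=I,\qquad \overline{r(\lambda)}=r(\lambda^*),\qquad \hat\rho\,r(\lambda)=r(-\lambda)\rho .
\end{equation}
\end{definition}

The transforms of \cite{BQ} have these properties. There, $r$ is a product of two simple factors in the sense of \cite{TU}; see Remark \ref{rem:BQ}.

The relation is symmetric. For if $r=\xi\gamma_L$ near $\alpha$, then $r^{-1}=\gamma_{L'}\xi^{-1}$ has a pole of direction $\xi(\alpha)L'$ by (a), and this line bundle is $\hat\D^\alpha$-parallel by (b). Surfaces joined by a finite chain of B\"acklund transformations are called \emph{B\"acklund equivalent}.

\section{Special constrained Willmore surfaces}

\subsection{The module of conserved quantities}

A Laurent polynomial has \emph{degree at most $k$} if its exponents lie between $-k$ and $k$. Let $R_k$ be the space of scalar Laurent polynomials $a$ of degree at most $k$ that are real on $S^1$ and satisfy $a(-\lambda)=(-1)^ka(\lambda)$. With $\lambda=e^{i\theta}$, these are the real binary forms of degree $k$ in $\cos\theta$ and $\sin\theta$.

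\begin{definition}
For a constrained Willmore surface $(\Lambda,q)$, let $V_d$ be the real vector space of Laurent polynomials $p(\lambda)=\sum_{k=-d}^dp_k\lambda^k$, with coefficients in $\Gamma\underline\C^{n+2}$, such that
\[
\D^\lambda p(\lambda)=0,\qquad \overline{p(\lambda)}=p(\lambda^*),\qquad \rho p(\lambda)=(-1)^{d+1}p(-\lambda).
\]
Its elements are the \emph{conserved quantities of type $d$}, and $p_d$ is the \emph{top term}. The surface is \emph{special of type $d$} if $V_d\neq0$. The smallest such $d$ is its \emph{least type}.
\end{definition}

We have $R_kV_d\subset V_{d+k}$ and, the connections being metric, $(V_d,V_e)\subset R_{d+e}$. For $\alpha\in\C^\times\setminus S^1$, put
\[
Q_\alpha=(\lambda^2-\alpha^2)(\lambda^{-2}-\bar\alpha^2)\in R_2 ,
\]
which has simple zeros at $\pm\alpha$ and $\pm\alpha^*$. If $p\in V_d$ and $p(\alpha)$ vanishes at one point of $\Sigma$, then it vanishes everywhere, and the symmetries of $p$ give $p/Q_\alpha\in V_{d-2}$. For $\alpha\in S^1$ one divides instead by $i(\lambda/\alpha-\alpha/\lambda)\in R_1$ and obtains an element of $V_{d-1}$.

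In \cite{QS}, one also asks that $p(1)\neq0$. This defines the same surfaces, since any factor $i(\lambda-\lambda^{-1})$ of $p$ can be replaced by $\lambda+\lambda^{-1}$. For the same reason, the proof of \cite[Theorem 4.1]{QS} shows that every spectral deformation preserves the type. Type $0$ means that $\Lambda$ is not full, that is, that it lies in a hypersphere \cite[Proposition 3.6]{QS}.

Say that a non-zero $p\in V_d$ \emph{generates} if $V_e=R_{e-d}\,p$ for all $e$. Then $d$ is the least type and $p$ has no zeros in $\C^\times$. Conversely:

\begin{lemma}\label{lem:gen}
If $p\in V_d\setminus V_{d-2}$ has no zeros in $\C^\times$, and every conserved quantity is the product of $p$ with a rational function of $\lambda$, then $p$ generates.
\end{lemma}

\begin{proof}
If $ap\in V_e$, then $a$ has no poles in $\C^\times$, is real on $S^1$ and has the parity of $e-d$. As $p$ has degree $d$ or $d-1$, the degree of $a$ is at most $e-d+1$. By parity it is at most $e-d$.
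\end{proof}

\begin{lemma}\label{lem:lead}
Let $y\neq0$ be a $\D^\lambda$-parallel Laurent polynomial with $\rho y(\lambda)=\pm y(-\lambda)$, and let $u$ be the coefficient of its highest power, a section of $S$ or of $S^\perp$. If $q\neq0$, then $u\in\Gamma S^\perp$. If $q=0$, then $\cN_zu=0$ and, when $u\in\Gamma S$, also $\cD_zu\in\cN_zS^\perp$.
\end{lemma}

\begin{proof}
Let $u',u''$ be the next two coefficients of $y$. The three highest terms of $\D^\lambda_zy=0$ read
\[
q_zu=0,\qquad \cN_zu+q_zu'=0,\qquad \cD_zu+\cN_zu'+q_zu''=0 .
\]
This proves the claims for $q=0$. If $u\in\Gamma S$, then $u$ and $\cD_zu$ lie in $\Lambda^{0,1}$ wherever $q\neq0$, which contradicts \eqref{eq:imm}.
\end{proof}

\begin{proposition}\label{prop:S3}
Let $(\Lambda,q)$ be special in $S^3$. Then either $q=0$ and $\Lambda$ is minimal in a flat space-form, or there is a generator $p$, with $(p,p)\neq0$.
\end{proposition}

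\begin{proof}
Exclude the first case. We claim that, in Lemma \ref{lem:lead}, the constant $(u,u)$ is non-zero. If $q\neq0$, this holds because $S^\perp$ has rank $1$.

Let $q=0$. Then $\Lambda$ is not totally umbilic, and we work away from umbilics. For a unit section $N$ of $S^\perp$, the null vector $w=\cN_zN$ has $(w,\bar w)>0$, and flatness gives $\cD_{\bar z}w=0$. By Lemma \ref{lem:lead}, $u\in\Gamma S$, $u\perp w$ and $\cD_zu\in\langle w\rangle$. Let $\Lambda$ and $\langle\check\sigma\rangle$ be the two real null lines in $S$ orthogonal to $w$ and $\bar w$; note that $\cN\check\sigma=0$.

If $u$ is null, it lies in $\Lambda^{0,1}$, which \eqref{eq:imm} forbids, or in the null plane $\langle w,\check\sigma\rangle$. In the latter case, the skew form $(\cD_z\,\cdot\,,\cdot)$ on this plane has $u$ in its kernel and so vanishes. Thus $\cD_z\check\sigma\perp w$. Also $(\cD_z\check\sigma,\bar w)=-(\check\sigma,\cD_z\bar w)=0$. Hence $\langle\check\sigma\rangle$ is constant. So $S$ contains a constant null vector $v$, and $\mathbf H=0$ in $S_v$. This was excluded, and the claim follows.

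Let $p$ have least type and let $p'$ be any conserved quantity. Suppose that $y=(p,p)p'-(p,p')p$ is non-zero. As $(y,p)=0$, the highest coefficients of $y$ and $p$ are orthogonal and non-null. They cannot both lie in $S^\perp$, so $q=0$ and both lie in $S$. A complex combination of $\lambda^jy$ and $\lambda^kp$, for suitable $j,k$, then contradicts the claim. So $y=0$ and Lemma \ref{lem:gen} applies.
\end{proof}

\subsection{Surfaces of type $1$}

In the next theorem, the constrained Willmore equation is part of the conclusion.

\begin{theorem}\label{thm:one}
Let $f$ be a conformal immersion into $S_v$ and $\Lambda=\langle f\rangle$. The following are equivalent:
\begin{enumerate}
\item for some $q$, the pair $(\Lambda,q)$ is constrained Willmore and has a conserved quantity $p$ of type $1$ with $p(1)=v$;
\item $\mathbf H=\Ree h$ for a section $h$ of the complexified normal bundle such that $\cD_{\bar z}h=0$ and $(h,h)$ is constant.
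\end{enumerate}
The two sets of data correspond bijectively, by $p_1=-\frac12h$, $p_0=v^T$ and $q_z=f\wedge\cN_zp_1$.
\end{theorem}

\begin{proof}
For $p=\lambda p_1+v^T+\lambda^{-1}\bar p_1$ with $p_1+\bar p_1=v^\perp$, the coefficients of $\D^\lambda_zp$ are
\begin{equation}\label{eq:one}
\cN_zp_1+q_zv^T,\qquad \cD_zp_1+\cN_zv^T,\qquad (\cD_z-q_z)v^T+\cN_z\bar p_1,\qquad \cD_z\bar p_1 .
\end{equation}
Assume (1). The last of these vanishes, so $\cD_{\bar z}p_1=0$. Moreover $(p_1,p_1)$ is a coefficient of $(p,p)$, hence constant. This is (2). Since $(f,v^T)=-1$, the vanishing of the first expression forces $q_z=f\wedge\cN_zp_1$.

Assume (2), and define $p$ and the real form $q$ as stated. Then $q_z\in\wedge^2\Lambda^{0,1}$ and the last expression in \eqref{eq:one} is zero. From $\D v=0$ we get $\cD v^\perp+\cN v^T=0$ and $\cD v^T+\cN v^\perp=0$. The first of these equations shows that the second expression is zero. Therefore
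\[
(\cN_zp_1,v^T)=-(p_1,\cN_zv^T)=(p_1,\cD_zp_1)=\tfrac12(p_1,p_1)_z=0 .
\]
So $q_zv^T=-\cN_zp_1$, and the first expression is zero. The third now equals $\cD_zv^T+\cN_zv^\perp=0$. By reality, $\D^\lambda p=0$.

It remains to prove flatness. As $\D$ is flat, the curvature of $\D^\lambda$ is a linear combination of $\D^\cD\cN^{1,0}$, $\D^\cD q^{1,0}$, $\D^\cD q^{0,1}$ and brackets of components of $q$ with components of $\cN$ or $q$. By \eqref{eq:basic}, the form $\D^\cD\cN^{1,0}=-\D^\cD\cN^{0,1}$ takes values in both $\Lambda^{0,1}\wedge S^\perp$ and $\Lambda^{1,0}\wedge S^\perp$, hence in $\Lambda\wedge S^\perp$. The next two forms take values in $\Lambda\wedge\Lambda^\perp$, again by \eqref{eq:basic}. So do the brackets, because $\Lambda\wedge\Lambda^\perp$ is an ideal in the stabiliser of $\Lambda$. The curvature is therefore of the form $f\wedge X$ with $X\perp f$. It annihilates $p$, and $(f,p)=-1$, so $X\in\Lambda$ and $f\wedge X=0$.
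\end{proof}

For $n=3$, condition (2) says that $h=(H+iK)N$ with $H$ and $K$ constant. If $\Lambda$ is not totally umbilic, its multipliers form an affine line \cite[Proposition 2.4]{QS}, and varying $K$ gives all of them. So a surface of constant mean curvature has type $1$ whichever multiplier it is given.

\subsection{Surfaces with prescribed Gram polynomial}

\begin{theorem}\label{thm:exist}
Let $n\geq3$, $d\geq0$, and let $G\in R_{2d}$ be non-zero, of degree exactly $2d$. There is a constrained Willmore surface in $S^n$ with a generator $p\in V_d$ such that $(p,p)=G$ if and only if $d$ is odd or $G$ is positive somewhere on $S^1$.
\end{theorem}

Fix a $(3,1)$-plane $S_0\subset\R^{n+1,1}$, with reflection $\rho_0$, and a unit vector $e\in S_0^\perp$. We first find the value of $p$ at one point.

\begin{lemma}\label{lem:alg}
If $d$ is odd or $G$ is positive somewhere on $S^1$, there are $P\in R_{d-1}\otimes S_0$ and $b\in R_d$ such that $p^0=P+be$ has no zeros in $\C^\times$ and $(p^0,p^0)=G$.
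\end{lemma}

\begin{proof}
For $d=0$, take $b=\sqrt G$. Otherwise choose $b\in R_d$ so that $b^2$ and $G$ have the same highest coefficient. Then $E=G-b^2$ lies in $R_{2d-2}$. For $d=1$, the constant $E$ equals $(P,P)$ for some non-zero $P\in S_0$.

For $d\geq2$, take $b'\in R_{d-2}$ having no zero in common with $G$, with $b'=1$ if $d$ is even. Adding a real multiple of $b'$ to $b$, we arrange that $b$ and $G$ have no common zero and, if $d$ is even, that $E$ is positive somewhere on $S^1$. The binary form $E$ is a product of two real forms of degree $d-1$, unless $d$ is even and $E$ has no real linear factor. In that case $E$ is positive definite, hence a sum of two squares. Since $S_0$ contains both hyperbolic and Euclidean planes, $E=(P,P)$ for some $P$. Any zero of $p^0$ would be a common zero of $b$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that $d$ is even and $p$ generates. At a point of $\Sigma$, take a time-like $x\in S$. The function $(p(\lambda),x)$ is odd and real on $S^1$, so it has a zero $\lambda_0\in S^1$. Then $p(\lambda_0)$ is space-like and $G(\lambda_0)>0$.

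For the converse, take $p^0$ from Lemma \ref{lem:alg}. Call $u(\lambda)$ \emph{even} if $\rho_0u(\lambda)=u(-\lambda)$. Put $\tilde p=\lambda^{-d}p^0$ and
\[
\Pi u=(\tilde p,\tilde p)u-(\tilde p,u)\tilde p .
\]
The operator $\Pi$ is self-adjoint and takes values orthogonal to $p^0$. It sends an even $u$ that is holomorphic at $\infty$ to another such, multiplying $u(\infty)\in S_0$ by the non-zero constant $(\tilde p,\tilde p)(\infty)$.

Write $S_0=W\oplus W'$ with totally null planes $W=\langle u_1,u_2\rangle$ and $W'=\langle u_3,u_4\rangle$. Let $e_1,\dots,e_4$ be a basis of $S_0$ and $e_5,\dots,e_{n+2}$ a basis of $S_0^\perp$. Set
\[
\tilde u_1=u_1+\lambda^{-2}\sum_{j\leq4}\exp(j\lambda^{-2})e_j+\lambda^{-1}\sum_{j\geq5}\exp(j\lambda^{-2})e_j ,
\]
and define $v_1=\Pi\tilde u_1$, $v_i=\Pi u_i$ for $i=2,3,4$, and
\[
\eta=\lambda^2v_1\wedge v_2+v_3\wedge v_4 .
\]
The $v_i$ are even and holomorphic on $\mathbb P^1\setminus\{0\}$, and $\eta p^0=0$. The family $\D+\eta\,\D z$ is flat and twisted. It is adapted to $W$: the part of $\lambda^2v_1\wedge v_2$ of order $\lambda^0$ lies in $W\wedge S_0+\wedge^2S_0^\perp$, while $u_3\wedge u_4$ gives a non-zero skew form on $W$.

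Consider the Banach Lie group of twisted loops in $\mathrm{SO}(n+2,\C)$ with absolutely summable Fourier series. Its Lie algebra is the sum of the real loops and the loops that extend holomorphically to $|\lambda|>1$, including $\infty$. By the implicit function theorem, for small $z$,
\[
\exp(z\eta)=FB,
\]
with $F$ real, $B$ extending in this way, both real analytic in $z$, and $F=B=I$ at $z=0$. Set $g(\lambda)=F(1)B(\lambda)$ and
\[
\nabla^\lambda=\bigl(F(1)F(\lambda)^{-1}\bigr)\cdot\D=g(\lambda)\cdot(\D+\eta\,\D z).
\]
The first expression is real on $S^1$ and equals $\D$ at $\lambda=1$. The second extends to $|\lambda|>1$ with a pole at $\infty$. So $\nabla^\lambda$ is a Laurent polynomial. By Lemma \ref{lem:rec}, it belongs to a constrained Willmore surface, with $S=F(1)S_0$. In the same way,
\[
p=F(1)F(\lambda)^{-1}p^0=g(\lambda)p^0
\]
is real, parallel and of degree $d$. Thus $p\in V_d\setminus V_{d-2}$, $p$ has no zeros, and $(p,p)=G$.

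Finally, let $y$ be any conserved quantity, with value $y^0$ at $z=0$. Then $\exp(-z\eta)y^0=g^{-1}y$ has a pole at $\infty$ of order bounded independently of $z$. Differentiating, we see that the pole orders of the $\eta^ky^0$ are bounded independently of $k$.

Over the field of germs meromorphic at $\infty$, the span of the $v_i$ is non-degenerate, and $\eta$ vanishes on its orthogonal complement. In the basis $\lambda v_1,\lambda v_2,v_3,v_4$ of this span, $\eta$ has matrix $\lambda J+O(1)$ with $J$ invertible. Hence $y^0$ is orthogonal to every $v_i$. In particular $(\Pi y^0,\tilde u_1)=0$. But $\Pi y^0$ is rational, and the functions $\exp(j\lambda^{-2})$, $j\geq0$, are linearly independent over $\C(\lambda)$. So $\Pi y^0=0$, that is, $y$ is a rational multiple of $p$. Lemma \ref{lem:gen} completes the proof.
\end{proof}

\section{Transformations with arbitrary parameters}

\subsection{The change of type}

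\begin{theorem}\label{thm:law}
Let $(\hat\Lambda,\hat q)$ be the B\"acklund transform of $(\Lambda,q)$ of parameters $\alpha,L$, with gauge $r$, and let $p\in V_d$. Then:
\begin{enumerate}
\item $Q_\alpha\,rp\in\hat V_{d+2}$;
\item $rp\in\hat V_d$ if and only if $p(\alpha)\perp L$;
\item $Q_\alpha^{-1}rp\in\hat V_{d-2}$ if and only if $p(\alpha)\in L$ and $\partial_\lambda p(\alpha)\perp L$.
\end{enumerate}
Every conserved quantity of $(\hat\Lambda,\hat q)$ arises as in \textup{(3)}. In particular, one surface is special if and only if the other is, and their least types differ by at most $2$.
\end{theorem}

\begin{proof}
The three expressions are rational in $\lambda$ and $\hat\D^\lambda$-parallel. They have the required symmetries by \eqref{eq:r}, and the required growth at $0$ and $\infty$ because $r$ is holomorphic there. Their only other possible poles are $\pm\alpha$ and $\pm\alpha^*$, and the symmetries permute these transitively. So it is enough to test holomorphicity at $\alpha$, where we may replace $r$ by $\gamma_L$ and $Q_\alpha$ by $\lambda-\alpha$. Now
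\[
\gamma_Lp=(\lambda-\alpha)\pi_Lp+\pi_{(L\oplus L')^\perp}p+(\lambda-\alpha)^{-1}\pi_{L'}p ,
\]
and $\pi_{L'}p$ vanishes exactly when $p\perp L$. This gives (1), (2) and (3). If $\hat p\in\hat V_d$, then (1), applied to the inverse transformation, gives $p=Q_\alpha r^{-1}\hat p\in V_{d+2}$, and $\hat p=Q_\alpha^{-1}rp$.
\end{proof}

The sufficiency in (2) is \cite[Theorem 4.2]{QS}, in our conventions. Note that, when $p(\alpha)$ spans $L$, the condition $\partial_\lambda p(\alpha)\perp L$ says that $(p,p)$ vanishes to at least second order at $\alpha$.

\begin{corollary}\label{cor:tri}
If $p\in V_d$ generates and $G=(p,p)$, then the transform has a generator $\hat p$, of type $\hat d$ and with Gram polynomial $\hat G$, as follows:
\begin{enumerate}
\item if $p(\alpha)\not\perp L$, then $\hat d=d+2$ and $\hat G=Q_\alpha^2G$;
\item if $p(\alpha)$ spans $L$ and $Q_\alpha^2$ divides $G$, then $\hat d=d-2$ and $\hat G=Q_\alpha^{-2}G$;
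\item in all other cases, $\hat d=d$ and $\hat G=G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:law}(3) to $ap$, with $a\in R_k$. In the three cases its conditions amount, respectively, to $Q_\alpha^2\mid a$, to no restriction, and to $Q_\alpha\mid a$.
\end{proof}

\subsection{Lowering the type}

To lower the type we are forced to take $L=\langle p(\alpha)\rangle$, so existence of transforms for generic parameters is not enough. Call $\alpha,L$ \emph{exceptional} if $L=\langle y(\alpha)\rangle$ for some $y\in V_1$ with $(y,y)=0$.

\begin{proposition}\label{prop:BT}
The transform of parameters $\alpha,L$ exists on a dense open subset of $\Sigma$ if the parameters are not exceptional. It exists on no open subset if they are.
\end{proposition}

\begin{proof}
In the exceptional case, Theorem \ref{thm:law}(3) would give a non-zero element of $\hat V_{-1}=0$.

In general, let $\ell$ be a $\D^\alpha$-parallel section spanning $L$. Let $\alpha_1,\dots,\alpha_4$ be $\alpha,-\alpha,\alpha^*,-\alpha^*$ and let $\ell_1,\dots,\ell_4$ be $\ell,\rho\ell,\bar\ell,\rho\bar\ell$. Each $\ell_i$ is null and $\D^{\alpha_i}$-parallel. Define a skew matrix by $M_{ij}=(\ell_i,\ell_j)/(\alpha_i-\alpha_j)$ for $i\neq j$.

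\emph{The transform exists where $M$ is invertible.} We use a dressing factor of the kind found in \cite{ZM}. Solve $\sum_iM_{ij}w_i=\ell_j$ for the $w_i$ and put
\[
r_0(\lambda)x=x+\sum_i\frac{(\ell_i,x)}{\lambda-\alpha_i}\,w_i .
\]
Then $r_0(\lambda)\ell_j$ is holomorphic at $\alpha_j$ and vanishes there. With $r_0^t$ the adjoint, it follows that $r_0r_0^tx$ has at most a simple pole at $\alpha_j$, with residue $(\ell_j+\sum_kM_{jk}w_k,x)w_j=0$. Hence $r_0r_0^t=I$, and $r_0$ has a pole of direction $\langle\ell_j\rangle$ at $\alpha_j$.

By Liouville's theorem, these poles determine $r_0$ up to a left factor independent of $\lambda$. Therefore $r=r_0(1)^{-1}r_0$ satisfies \eqref{eq:r}, with $\hat\rho=r(-1)\rho=r(\infty)\rho\,r(\infty)^{-1}$. This is a real reflection across a bundle $\hat S$ of $4$-planes. The path $r(e^{i\theta})\rho$ joins $\rho$ to $\hat\rho$ in $\mathrm O(n+1,1)$, so $\hat\rho$ preserves time orientation and $\hat S$ has signature $(3,1)$. By (b), $r\cdot\D^\lambda$ is holomorphic on $\C^\times$. Lemma \ref{lem:rec} now provides the transform.

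\emph{The zeros of $\Pf M$.} Write $\ell=s+\nu$ with $s\in S$ and $\nu\in S^\perp$, and set
\[
a=(s,\bar s),\quad b=(\nu,\bar\nu),\quad c=|(\nu,\nu)|=|(s,s)|,\quad t=|\alpha|^2,\quad T=\tfrac12(t+t^{-1})>1 .
\]
Then
\[
\Pf M=\frac{c^2}{\alpha\alpha^*}+\frac{(a+b)^2}{(\alpha-\alpha^*)^2}-\frac{(a-b)^2}{(\alpha+\alpha^*)^2},
\]
and, since $\alpha=t\alpha^*$,
\begin{align*}
(T^2-1)\,\alpha\alpha^*\Pf M&=(T^2-1)c^2+a^2+b^2+2Tab\\
&=(b+Ta)^2+(T^2-1)(c^2-a^2).
\end{align*}
Multiply $s$ by a phase so that $(s,s)=-c$, and write $s=x_1+ix_2$ with $x_1,x_2$ real. Then $x_1\perp x_2$, $(x_1,x_1)\leq(x_2,x_2)$ and $a=-c+2(x_2,x_2)$. Two time-like vectors are never orthogonal, so $a\geq-c$. Equality holds only if $s$ is a complex multiple of a real vector. Use the first line above for $a>c$ and the second for $|a|\leq c$. We find that $\Pf M=0$ forces
\begin{equation}\label{eq:deg}
a=-c,\qquad b=Tc .
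\end{equation}
In that case $s\neq0$, for otherwise $\ell=0$.

\emph{If $\Pf M$ vanishes on an open set, the parameters are exceptional.} Write $s=e^{i\theta}y_0$ there, with $y_0$ real. The $S$-component of $\D^\alpha\ell=0$ gives $\cD_zs\in\Lambda^{0,1}$ and $\cD_{\bar z}s\in\Lambda^{1,0}$. So both $\cD_zy_0\pm i\theta_zy_0$ lie in $\Lambda^{0,1}$. By \eqref{eq:imm}, $\theta$ is constant, and we may assume that $s=y_0$. Then $(\nu,\nu)=-a=c$.

Since $|\alpha|\neq1$, there is a unique $y_1\in\Gamma S^\perp$ with $\nu=\alpha y_1+\alpha^{-1}\bar y_1$. Put $y=\lambda y_1+y_0+\lambda^{-1}\bar y_1$, so that $y(\alpha_i)=\ell_i$ for all $i$. As $q_zy_1=0$, the polynomial $\lambda\D^\lambda_zy$ has degree at most $3$. It has four zeros, so it vanishes and $y\in V_1$. With $\kappa=(\alpha/\bar\alpha)(y_1,y_1)$, we have
\[
c=t\kappa+t^{-1}\bar\kappa+2(y_1,\bar y_1),\qquad b=2T(y_1,\bar y_1)+\kappa+\bar\kappa .
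\]
The first equation shows that $\kappa$ is real, and then $b=Tc$ gives $\kappa=0$. So $(y,y)$ is independent of $\lambda$. It vanishes at $\alpha$, hence identically.
\end{proof}

\begin{remark}\label{rem:BQ}
If $L\not\perp\rho L$, our transform is that of \cite{BQ}. Indeed, the simple factor with poles at $\pm\alpha^*$ is then defined. Dividing $r$ by it on the right leaves a loop $r'$ with poles only at $\pm\alpha$, of directions $\langle\tilde\ell\rangle$ and $\langle\rho\tilde\ell\rangle$, say. If these were orthogonal, $r'\tilde\ell/(\lambda-\alpha)$ would be holomorphic on $\mathbb P^1$ and zero at $\infty$, which is absurd. So $r'$ is the second simple factor, up to normalisation.

For $n=3$ and $\Lambda$ not totally umbilic, nothing else occurs. There, $L\perp\rho L$ on an open set means $\nu=0$ and $\cN\ell=0$. This makes $L$ a real line, so that $\Pf M=0$.
\end{remark}

We can now prove the converse to Theorem \ref{thm:law}.

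\begin{theorem}\label{thm:converse}
Let $m\geq0$. A constrained Willmore surface in $S^n$ is B\"acklund equivalent to one of type $m$ if and only if, for some $k\geq0$, it has a non-zero conserved quantity $p$ of type $m+2k$ with
\[
(p,p)=(Q_{\alpha_1}\cdots Q_{\alpha_k})^2\,G ,
\]
where $\alpha_1,\dots,\alpha_k\in\C^\times\setminus S^1$, $G\in R_{2m}$, and $G\neq0$ if $m=0$.
\end{theorem}

For $m=0$ we need a way around exceptional parameters.

\begin{lemma}\label{lem:avoid}
Let $p\in V_d$ with $(p,p)\neq0$, and suppose that $\alpha,\langle p(\alpha)\rangle$ are exceptional. Then there is a B\"acklund transformation, with gauge $r$ holomorphic at $\alpha$, such that $\hat p=rp\in\hat V_d$ and $\alpha,\langle\hat p(\alpha)\rangle$ are not exceptional for the transform.
\end{lemma}

\begin{proof}
Let $y\in V_1$ be null, with $\langle y(\alpha)\rangle=\langle p(\alpha)\rangle$. Choose $\beta\in\C^\times\setminus S^1$ with $(p,p)(\beta)\neq0$ and $Q_\alpha(\beta)\neq0$. The $\D^\beta$-parallel null line bundles $K\perp p(\beta)$ form a manifold of real dimension $2n-2$. We show that almost all of them serve.

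Evaluation at a point of $\Sigma$ embeds $V_1$ in the $2n$-dimensional real space $U$ of polynomials $\lambda u_1+u_0+\lambda^{-1}\bar u_1$, with $u_0\in S$ real and $u_1\in S^\perp$. The null elements of $U$ form a cone of dimension $2n-3$. So, for almost all $K$, the parameters $\beta,K$ are not exceptional. For almost all $K$ we also have $K\not\perp y(\beta)$, since $y(\beta)$ is not a multiple of $p(\beta)$. Take such a $K$, with gauge $r$. Then $rp\in\hat V_d$ by Theorem \ref{thm:law}(2).

Suppose that some null $\hat y\in\hat V_1$ has $\langle\hat y(\alpha)\rangle=\langle r(\alpha)p(\alpha)\rangle$. Then $\tilde y=Q_\beta r^{-1}\hat y\in V_3$ is null, with $\tilde y(\beta)\in K$ and $\partial_\lambda\tilde y(\beta)\perp K$. Moreover $\tilde y(\alpha)$ is a non-zero multiple of $y(\alpha)$. Evaluation at $\alpha$ maps $R_2$ onto $\C$, so
\[
\tilde y=ay+Q_\alpha u,\qquad a\in R_2,\quad a(\alpha)\neq0,\quad u\in V_1 .
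\]
From $2a(y,u)+Q_\alpha(u,u)=0$ we obtain $(y,u)=cQ_\alpha$ and $(u,u)=-2ca$, for some $c\in\R$.

If $c=0$, then $y$ and $u$ are orthogonal real null vectors on $S^1$, hence proportional. As $y$ has no zeros (a quantity of type $0$ is never null), $\tilde y=a'y$ with $a'\in R_2$. The conditions at $\beta$ then give $Q_\beta^2\mid a'$, so that $\tilde y=0$, a contradiction.

Thus $c\neq0$. Since $(y,\tilde y)=cQ_\alpha^2$ is non-zero at $\beta$, the line $K$ is spanned by the value at $\beta$ of
\[
\tilde y=Q_\alpha u-\frac{(u,u)}{2c}\,y .
\]
Here $u$ lies in the subspace $\{u\in U:(y,u)\in\R Q_\alpha\}$, which is proper because $y_0\neq0$. The line $K$ is unchanged if $u$ is rescaled or a multiple of $y$ is added to it. So such $K$ form a set of dimension at most $2n-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For necessity, start from a non-zero conserved quantity of type $m$ and apply Theorem \ref{thm:law}(1) along the chain. Each step adds $2$ to the type and multiplies the Gram polynomial by some $Q_\alpha^2$.

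For sufficiency we induct on $k$, the case $k=0$ being trivial. Put $\alpha=\alpha_k$. If $p(\alpha)=0$, replace $p$ by $p/Q_\alpha$. Otherwise $L=\langle p(\alpha)\rangle$ is null and $\D^\alpha$-parallel, and $\partial_\lambda p(\alpha)\perp L$.

Suppose that $\alpha,L$ are exceptional. Then $V_1\neq0$, and there is nothing more to prove if $m\geq1$. If $m=0$, Lemma \ref{lem:avoid} lets us pass to a transform for which they are not exceptional, without changing the type or the Gram polynomial of $p$.

We may therefore assume, by Proposition \ref{prop:BT}, that the transform of parameters $\alpha,L$ exists. By Theorem \ref{thm:law}(3), it has the conserved quantity $Q_\alpha^{-1}rp$, which satisfies the hypothesis with $k-1$ in place of $k$.
\end{proof}

For a non-zero $G\in R_{2d}$, viewed as a function of $\mu=\lambda^2$, let $k(G)=\sum\lfloor m_j/2\rfloor$, where the $m_j$ are the multiplicities of its zeros in $0<|\mu|<1$.

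\begin{corollary}\label{cor:class}
\leavevmode
\begin{enumerate}
\item If $p\in V_d$ generates and $G=(p,p)\neq0$, then the least type that occurs in the B\"acklund class of the surface is $d-2k(G)$.
\item A constrained Willmore surface in $S^3$, other than a Euclidean minimal surface with $q=0$, is B\"acklund equivalent to a surface of constant mean curvature if and only if it is special and its generator satisfies $d-2k(G)\leq1$.
\item For all $n\geq3$ and $d\geq0$, there is a surface in $S^n$ of least type $d$ that is not B\"acklund equivalent to any surface of lower type. It has transforms of least type $d+2$, so the bound in Theorem \ref{thm:law} is attained in both directions.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:tri}, $d-2k(G)$ is constant on the class, and so bounds all types in it from below. By Theorem \ref{thm:converse}, the bound is attained. This is (1). Part (2) follows from (1), Proposition \ref{prop:S3} and Theorem \ref{thm:one} with the comment after it. For (3), apply Theorem \ref{thm:exist} to $G=\lambda^{2d}+3+\lambda^{-2d}$, which has no repeated zeros. The resulting surface has no exceptional parameters, and any $L\not\perp p(\alpha)$ raises its least type by $2$.
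\end{proof}

\subsection{Parallel top terms}\label{sec:top}

It is asserted in \cite[Theorem 4.5 and Corollary 4.6]{QS} that the transformations which preserve a conserved quantity also preserve the parallelism of its top term. There the new quantity is written with $r(\lambda^*)$ in place of $r(\lambda)$. The two agree on $S^1$, but the Laurent polynomial they define is $r(\lambda)p(\lambda)$, whose top term is $r(\infty)p_d$ and not $r(0)p_d$. This is harmless in codimension $1$. In codimension $2$ the assertion already fails.

\begin{proposition}
Let $\Lambda$ have constant mean curvature $H\neq0$ in a $3$-dimensional space-form, and suppose that it is not totally umbilic. Regard it as a surface in $S^4$, orthogonal to a constant unit vector $e$. Let $q$ and $p\perp e$ correspond to $h=\mathbf H$ in Theorem \ref{thm:one}. Choose parameters with $(p,p)(\alpha)\neq0$, $L\perp p(\alpha)$ and $L\not\perp e$. Then the transform exists and has the conserved quantity $rp$ of type $1$, but its mean curvature vector in $S_{p(1)}$ is not parallel. Consequently, the top term of $rp$ is not parallel.
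\end{proposition}

\begin{proof}
We have $q\neq0$, and $S^\perp$ is spanned by $e$ and $p_1$. By Lemma \ref{lem:lead}, a conserved quantity orthogonal to $e$ and $p$ is zero. Hence every conserved quantity $y$ has $y(\alpha)\in\langle e,p(\alpha)\rangle$. This plane does not contain $L$, since its only line orthogonal to $p(\alpha)$ is $\langle e\rangle$. So the parameters are not exceptional.

An element of $\hat V_0$ is of the form $Q_\alpha^{-1}ry$, with $y\in V_2$ and $y(\alpha)\in L$. Then $y(\alpha)=0$, so the element equals $ry'$ with $y'\in V_0=\R e$. As $e\not\perp L$, Theorem \ref{thm:law}(2) gives $y'=0$. Thus $\hat\Lambda$ is full in $S^4$.

The top term of $\hat p=rp$ satisfies $(\hat p_1,\hat p_1)=H^2/4>0$, so $\hat{\mathbf H}=-2\Ree\hat p_1$ is nowhere zero. By the theorem of Chen and Yau \cite{Chen,Yau}, a surface with non-zero parallel mean curvature vector in a $4$-dimensional space-form lies in a totally umbilic hypersurface. So $\hat{\mathbf H}$ is not parallel.
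\end{proof}

A generic $L$ as above is not orthogonal to $\rho L$, so these examples are transforms in the original sense of \cite{BQ}. What the condition $p(\alpha)\perp L$ does preserve, by Theorem \ref{thm:law}(2), is the class of Theorem \ref{thm:one}, together with the space-form and the constant $(h,h)$.

\begin{thebibliography}{99}

\bibitem{BPP} C. Bohle, G. P. Peters and U. Pinkall, \emph{Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 263--277.

\bibitem{Bur} F. E. Burstall, \emph{Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems}, AMS/IP Stud. Adv. Math. \textbf{36} (2006), 1--82.

\bibitem{BC} F. E. Burstall and D. M. J. Calderbank, \emph{Conformal submanifold geometry I--III}, arXiv:1006.5700.

\bibitem{SD} F. E. Burstall, F. Pedit and U. Pinkall, \emph{Schwarzian derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

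\bibitem{BQ} F. E. Burstall and \'A. C. Quintino, \emph{Dressing transformations of constrained Willmore surfaces}, Comm. Anal. Geom. \textbf{22} (2014), 469--518; arXiv:1307.2077.

\bibitem{BS} F. E. Burstall and S. D. Santos, \emph{Special isothermic surfaces of type $d$}, J. Lond. Math. Soc. \textbf{85} (2012), 571--591.

\bibitem{Chen} B.-Y. Chen, \emph{On the surface with parallel mean curvature vector}, Indiana Univ. Math. J. \textbf{22} (1973), 655--666.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

\bibitem{Q} \'A. C. Quintino, \emph{Constrained Willmore surfaces: symmetries of a M\"obius invariant integrable system}, arXiv:0912.5402.

\bibitem{QS} \'A. C. Quintino and S. D. Santos, \emph{Polynomial conserved quantities for constrained Willmore surfaces}, arXiv:1507.01253. (Statements and numbering refer to the arXiv version.)

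\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{Yau} S.-T. Yau, \emph{Submanifolds with constant mean curvature I}, Amer. J. Math. \textbf{96} (1974), 346--366.

\bibitem{ZM} V. E. Zakharov and A. V. Mikhailov, \emph{On the integrability of classical spinor models in two-dimensional space-time}, Comm. Math. Phys. \textbf{74} (1980), 21--40.

\end{thebibliography}

\end{document}
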